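\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Equivariant Symbol Calculus for Tensor Fields]{Equivariant Symbol Calculus for Differential Operators between Arbitrary Tensor Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\Dpol}{\D^{\mathrm{pol}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\begin{abstract}
In every dimension $n\geq 2$, we determine all pairs of irreducible tensor bundles, with arbitrary density weights, such that the differential operators from the first to the second admit a projectively equivariant quantization. The answer is a list of explicit conditions on the highest weights and covers all resonant cases. We give a formula for the quantization and the number of its free parameters. The same list governs the existence of natural quantizations over manifolds with an arbitrary projective structure.

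We also compute the dimension of the space of projectively invariant bidifferential operators between any three irreducible bundles.
\end{abstract}
\maketitle

\section{Introduction}
Let $\F_\lambda$ be the space of tensor fields over $\R^n$ whose type is the irreducible representation of $\mathit{gl}(n,\R)$ with highest weight $\lambda=(\lambda_1,\ldots,\lambda_n)$. Let $\D_{\lambda\mu}$ be the space of linear differential operators from $\F_\lambda$ to $\F_\mu$. The Lie algebra $\g\cong\mathit{sl}(n+1,\R)$ of projective vector fields acts on $\D_{\lambda\mu}$ and preserves its filtration by order. A \emph{projectively equivariant quantization} is a $\g$-invariant splitting of this filtration.

For operators between densities, this notion is due to Lecomte and Ovsienko~\cite{LO}, and Lecomte~\cite{Le} found all cases of existence and uniqueness. Boniver, Hansoul, Mathonet and Poncin~\cite{BHMP} went beyond densities: they proved that the operators from $p$-forms to functions have a unique projectively equivariant quantization.

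For general $\lambda$ and $\mu$, sufficient conditions for existence were obtained from Casimir operators by Hansoul~\cite{Ha}, Mathonet and Radoux~\cite{MR2}, and \v Cap and \v Silhan~\cite{CS}. These conditions are not necessary. Michel~\cite{Mi} showed that there is exactly one quantization if and only if no nonzero invariant operator lowers the degree of symbols. He singled out existence in the remaining, \emph{resonant}, cases as a harder question, and treated it for densities. The closest work to ours is that of Conley and Grantcharov~\cite{CG}, who gave a complete answer when $\F_\lambda$ is a space of densities and $\mu$ is arbitrary.

In this paper, we solve the problem for all $\lambda$ and $\mu$, in dimension $n\geq2$. Write $|\lambda|=\sum_j\lambda_j$. Let $s$ be the number of entries of $\mu$ equal to $\mu_1$, and $t$ the number of entries of $\lambda$ equal to $\lambda_n$. We show that there is exactly one quantization unless
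\[
\mu_1+|\mu|-\lambda_n-|\lambda|\quad\mbox{is an integer greater than}\quad\max(1,s+t-n).
\]
When this happens, there is no quantization outside four explicit families (Theorem~\ref{thm.res}). If neither $\F_\lambda$ nor $\F_\mu$ consists of densities, a single family is left, namely
\[
s+t>n,\qquad \mu_1+|\mu|=s+1,\qquad \lambda_n+|\lambda|=n-t.
\]
For instance, the operators from $p$-forms to $q$-forms can always be quantized, uniquely if $q\leq p$ and with one free parameter if $q>p$. On the other hand, the algebra $\D_{\lambda\lambda}$ can be quantized only when $\F_\lambda$ consists of density-valued forms.

Instead of comparing Casimir eigenvalues, we identify the obstruction with the differential of a finite complex and compute the cohomology of this complex. This has three further consequences. It decides the problem for each finite order. It gives the decomposition of the polynomial part of $\D_{\lambda\mu}$ into indecomposable modules, obtained in~\cite{CG} for operators acting on densities. It also counts the invariant bidifferential operators $\F_\nu\times\F_\lambda\to\F_\mu$, including the degenerate weights excluded in Kroeske's work~\cite{Kr}.

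Finally, Lecomte~\cite{Le2} asked for quantizations that depend naturally on a projective class of connections. They were constructed by Bordemann~\cite{Bo} for densities and in~\cite{Ha,MR2,CS} for general bundles, away from critical weights. For densities, Mathonet and Radoux~\cite{MR1} proved that they exist exactly when a flat quantization does. We prove this for all $\lambda$ and $\mu$.

Section~\ref{sec.bas} fixes the notations. In Section~\ref{sec.quant}, we find the obstruction and the formula for the quantization. Section~\ref{sec.inv} contains the cohomology computation and its consequences. The classification is stated and proved in Section~\ref{sec.class}, and carried over to manifolds in Section~\ref{sec.man}.

\section{Basic definitions and notations}\label{sec.bas}
We assume throughout that $n\geq2$. Except in Section~\ref{sec.man}, we work over $\R^n$.

\subsection{Differential operators acting on tensor fields}
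The projective algebra is $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Its summands are spanned respectively by the vector fields
\[
\partial_i,\qquad X_{ij}=x^i\partial_j,\qquad x^i\euler,
\]
where $\euler=\sum_ix^i\partial_i$. We set $\p=\g_0\oplus\g_1$ and identify $X_{ij}$ with the elementary matrix of $\mathit{gl}(n,\R)$ with the same indices.

A \emph{weight} is a vector $\lambda\in\R^n$ such that $\lambda_j-\lambda_{j+1}\in\N=\{0,1,\ldots\}$ for $j<n$. We write $(V_\lambda,\rho)$ for the simple $\g_0$-module with highest weight $\lambda$, and $(e_j)$ for the standard basis of $\R^n$. A vector field $X$ acts on $\F_\lambda=C^\infty(\R^n,V_\lambda)$ by
\[
L_Xf=X.f+\sum_{i,j}(\partial_iX^j)\,\rho(X_{ij})f.
\]
Thus $p$-forms have weight $e_1+\cdots+e_p$, and $w$-densities have weight $(w,\ldots,w)$.

We fix two weights $\lambda,\mu$ and write $\D$ for $\D_{\lambda\mu}$. The action on $\D$ is $\LL_XD=L_X\circ D-D\circ L_X$. We denote by $\D^k$ the operators of order at most $k$, and by $\Dpol$ those with polynomial coefficients.

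\subsection{Symbols and quantization maps}
The symbol space $\Sy^k=\D^k/\D^{k-1}$ is the module of tensor fields with fibre
\[
N_k=S^k\R^n\otimes V_\lambda^*\otimes V_\mu.
\]
A \emph{quantization} of $\Sy^k$ is a $\g$-equivariant linear right inverse of the principal symbol map $\D^k\to\Sy^k$. A quantization of $\D$ (resp.\ $\D^k$) consists of a quantization of each $\Sy^j$ (resp.\ each $\Sy^j$ with $j\leq k$).

Put $\lambda^\vee=(1-\lambda_n,\ldots,1-\lambda_1)$. Taking formal adjoints is an isomorphism of filtered modules $\D_{\lambda\mu}\to\D_{\mu^\vee\lambda^\vee}$, which we call \emph{conjugation}. It carries quantizations to quantizations.

\subsection{Polynomial formalism}
Let $F_\nu\subset\F_\nu$ be the $\g$-module of polynomial sections. By Pieri's rule, it is the direct sum, without multiplicities, of the $\g_0$-modules $V_\kappa$ such that
\begin{equation}\label{eq.pieri}
\kappa-\nu\in\N^n,\qquad \kappa_{j}\leq\nu_{j-1}\quad(2\leq j\leq n).
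\end{equation}
We denote the projections by $\pr_\kappa$. Duals of such modules are always graded duals.

Freezing the coefficients of $D\in\D$ at a point $y$ gives an element $D_y$ of
\[
N=\bigoplus_kN_k=F_\lambda^*\otimes V_\mu.
\]
For $X\in\p$, the value $(\LL_XD)_0$ depends only on $D_0$. This makes $N$ a $\p$-module, namely the tensor product of $F_\lambda^*$ and $V_\mu$, with $\g_1$ acting trivially on $V_\mu$. The action of $\g_1$ on $N$ is the map $\gamma$ of~\cite{MR2}.

A weight $\nu$ is a \emph{type} of a $\g_0$-module if $V_\nu$ occurs in it. The Euler field acts on $N_k$ by $|\mu|-|\lambda|-k$. Hence $\nu$ can only occur in $N_k$ for $k$ equal to its \emph{order}
\[
k(\nu)=|\mu|-|\lambda|-|\nu|.
\]
We denote by $c(\nu)$ the multiplicity of $V_\nu$ in $N$. It is a finite sum of Littlewood--Richardson coefficients.

The following form of Frobenius reciprocity is standard. We include a proof, since no continuity is assumed.

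\begin{lem}\label{lem.frob}
If $\g_{-1}$ acts locally nilpotently on a $\g$-module $Y$, then evaluation at $0$ is a bijection $\Hom_\g(Y,\Dpol)\to\Hom_\p(Y,N)$.

It is also a bijection $\Hom_\g(\F_\nu,\D)\to\Hom_\p(F_\nu,N)$. The map $B$ corresponding to $\Phi$ is the differential operator $B(S)_y=\Phi(T_yS)$, where $T_yS$ is the Taylor series of $x\mapsto S(y+x)$ at $0$.
\end{lem}
\begin{proof}
Let $\Phi\in\Hom_\p(Y,N)$. The only map that commutes with $\g_{-1}$ and has value $\Phi$ at $0$ is $B(f)=\sum_\alpha x^\alpha\Phi(\partial^\alpha f)/\alpha!$. The operator $A(X,f)=\LL_XB(f)-B(Xf)$ vanishes at $0$ for all $X\in\g$, and
\[
\partial_iA(X,f)=A([\partial_i,X],f)+A(X,\partial_if).
\]
So all its derivatives vanish at $0$, and $A=0$.

Now let $Y=F_\nu$. Since $\Phi$ commutes with $\euler$, it maps polynomials of degree $j$ to $N_{k(\nu)-j}$. So $\Phi(T_yS)$ makes sense for smooth $S$ and defines a differential operator. This operator is equivariant on polynomials, hence on $\F_\nu$.

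Any $B\in\Hom_\g(\F_\nu,\D)$ maps $F_\nu$ into $\Dpol$. It remains to see that $B=0$ if $B$ kills $F_\nu$. Fix $k$ and put $l=k(\nu)-k$. The component of $B(S)_0$ in $N_k$ vanishes when $S$ is in the image of $\euler-l$. If $S$ vanishes at $0$ to an order greater than $l$, then
\[
S=(\euler-l)\int_0^1\varepsilon^{-l-1}S(\varepsilon x)\,\mathrm{d}\varepsilon,
\]
and the integral is smooth. Every $S$ is the sum of such a section and a polynomial, so $B(S)_0=0$. The same argument applies at any point, with the Euler field centred there.
\end{proof}

\section{Projectively equivariant quantization map}\label{sec.quant}
\subsection{Structure of the modules of tensor fields}
For a weight $\nu$, set
\[
z_j(\nu)=\nu_j+|\nu|-j\qquad(1\leq j\leq n).
\]
These numbers decrease strictly. We call $\nu$ \emph{regular} if they are all nonzero integers. The \emph{position} of a regular weight is the number of positive $z_j(\nu)$. A \emph{critical} weight is a regular weight of positive position. If $\nu$ is regular of position $i$ with $0<i<n$, then $\nu_i>\nu_{i+1}$.

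For $\nu$ regular of position $i$, we define
\[
\nu^+=\nu-z_{i+1}(\nu)e_{i+1}\quad(i<n),\qquad \nu^-=\nu-z_i(\nu)e_i\quad(i>0).
\]
These weights are regular, of positions $i+1$ and $i-1$, and the two operations are inverse to each other. So $\nu$ lies in a unique \emph{string} $\nu[0],\ldots,\nu[n]$, where $\nu[j]$ has position $j$ and $\nu[j]^+=\nu[j+1]$. Note that
\begin{equation}\label{eq.plus}
\nu^+_{i+1}=i+1-|\nu|.
\end{equation}
Any space or number indexed by an undefined $\nu^+$ is understood to be zero.

Let $\Delta_\nu=S(\g_1)\otimes V_\nu$ be the generalized Verma module induced from $\g_{-1}\oplus\g_0$. Let $K_\nu$ be the image of the canonical map $\Delta_\nu\to F_\nu$, that is, the submodule generated by the constant sections. We use the following known facts; see~\cite{Lep,RC}, and~\cite[Section~2.3]{CG} for a summary, where our $\nu$ is written $(-|\nu|,\nu_1,\ldots,\nu_n)$. They hold over $\R$, because $\g$ is split and the weights are real.

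\begin{prop}\label{pro.known}
The module $K_\nu$ is the only simple submodule of $F_\nu$, and there are exact sequences
\[
0\to K_{\nu^+}\to\Delta_\nu\to K_\nu\to0,\qquad 0\to K_\nu\to F_\nu\to K_{\nu^+}\to0.
\]
The finite-dimensional simple $\g$-modules are the $K_\nu$ with $\nu$ regular of position~$0$.

If $\nu$ is critical, the injective hull $I_\nu$ of $K_\nu$ in the parabolic category $\mathcal O$ is self-dual and fits into an exact sequence $0\to\Delta_{\nu^-}\to I_\nu\to\Delta_\nu\to0$.
\end{prop}

For regular $\nu$, we write $E_\nu=K_{\nu[0]}$. Splicing the first sequences gives the Bernstein--Gelfand--Gelfand resolution
\begin{equation}\label{eq.bgg}
0\to\Delta_{\nu[n]}\to\cdots\to\Delta_{\nu[0]}\to E_\nu\to0.
\end{equation}
It is free over $\g_1$, and so yields Kostant's formula $H_j(\g_1,E_\nu)=V_{\nu[j]}$ for $0\leq j\leq n$.

The second sequence of Proposition~\ref{pro.known} splits over $\p$, as we now show. For $\kappa$ as in~\eqref{eq.pieri}, put
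\[
\pi_\nu(\kappa)=\prod_{j=1}^n\ \prod_{i=1}^{\kappa_j-\nu_j}\bigl(z_j(\nu)+i\bigr).
\]

\begin{lem}\label{lem.split}
Identify $\Delta_\nu$ with $F_\nu$ as a $\g_0$-module by $x^l\euler\mapsto x^l$. Then the canonical map $\Delta_\nu\to F_\nu$ acts on $V_\kappa$ by $\pi_\nu(\kappa)$. This number vanishes if and only if $\nu$ is regular of position $i<n$ and $\kappa_{i+1}\geq\nu^+_{i+1}$.

The sum $K'_\nu$ of the $V_\kappa$ with $\pi_\nu(\kappa)=0$ is a $\p$-submodule isomorphic to $K_{\nu^+}$, and $F_\nu=K_\nu\oplus K'_\nu$.
\end{lem}
\begin{proof}
The operator $\Omega=\sum_{i,j}L_{X_{ij}}L_{X_{ji}}$ acts on $V_\kappa$ by $\sum_j\kappa_j(\kappa_j+n+1-2j)$. We have
\[
[\Omega,x^l]=2\sum_ix^iL_{X_{li}}+nx^l,\qquad L_{x^l\euler}=\sum_ix^iL_{X_{li}}+|\nu|x^l,
\]
so that $L_{x^l\euler}=\frac12[\Omega,x^l]+(|\nu|-\frac n2)x^l$. Multiplication by $x^l$ maps $V_\kappa$ into the sum of the $V_{\kappa+e_j}$, and for $f\in V_\kappa$ we get
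\[
\pr_{\kappa+e_j}(L_{x^l\euler}f)=\bigl(z_j(\nu)+\kappa_j-\nu_j+1\bigr)\,\pr_{\kappa+e_j}(x^lf).
\]
Along any path from $\nu$ to $\kappa$, the product of these scalars is $\pi_\nu(\kappa)$. This proves the first claim.

A factor of $\pi_\nu(\kappa)$ vanishes exactly when $-z_j(\nu)$ is an integer between $1$ and $\kappa_j-\nu_j$ for some $j$. If $j>1$, then $\kappa_j-\nu_j\leq z_{j-1}(\nu)-z_j(\nu)-1$ by~\eqref{eq.pieri}, which forces $z_{j-1}(\nu)\geq1$. This gives the second claim. Finally, $\pi_\nu(\kappa)=0$ implies $\pi_\nu(\kappa+e_j)=0$. So $K'_\nu$ is a $\p$-stable complement of $K_\nu$, and Proposition~\ref{pro.known} identifies it.
\end{proof}

\subsection{Existence and uniqueness for a given type of symbol}
For a $\p$-submodule $N'$ of $N$, set
\[
C(\nu,N')=\Hom_{\g_0}(V_\nu,N')=\Hom_\p(\Delta_\nu,N').
\]
The map $\Delta_{\nu^+}\to K_{\nu^+}\to\Delta_\nu$ induces a differential
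\[
\delta:C(\nu,N')\to C(\nu^+,N'),
\]
whose kernel is $Z(\nu,N')=\Hom_\p(K_\nu,N')$. We denote the cohomology at $\nu$ by $H(\nu,N')$, and omit $N'$ when $N'=N$. Thus $\dim C(\nu)=c(\nu)$.

An element $\varphi$ of $C(\nu)$ maps $\F_\nu$ into $\Sy^{k(\nu)}$. We write $\tilde\varphi$ for its extension to $\Delta_\nu$. With the identification of Lemma~\ref{lem.split},
\[
\tilde\varphi(x^{l_1}\cdots x^{l_j}f)=(x^{l_1}\euler)\cdots(x^{l_j}\euler)\cdot\varphi(f)\qquad(f\in V_\nu).
\]

\begin{thm}\label{thm.crit}
Let $k=k(\nu)\in\N$ and $\varphi\in C(\nu)$. There is a $\g$-equivariant map $\Q:\F_\nu\to\D^k$ such that $\Q(S)$ has principal symbol $\varphi(S)$ for all $S$ if and only if $\delta\varphi=0$. In that case, one such map is given by the finite sum
\begin{equation}\label{eq.formula}
\Q(S)_y=\sum_{\kappa\,:\,\pi_\nu(\kappa)\neq0}\frac{1}{\pi_\nu(\kappa)}\,\tilde\varphi\bigl(\pr_\kappa T_yS\bigr),
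\end{equation}
and all such maps form an affine space over $Z(\nu^+)$.

In particular, $\D$ has a quantization if and only if $\delta$ vanishes on every $C(\nu)$. The quantizations then form an affine space of dimension $\sum_\nu c(\nu)c(\nu^+)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem.frob}, the maps $\Q$ correspond to the $\p$-maps $\Phi:F_\nu\to N$ that equal $\varphi$ on constant sections. By Lemma~\ref{lem.split},
\begin{equation}\label{eq.hom}
\Hom_\p(F_\nu,N)\cong Z(\nu)\oplus Z(\nu^+),
\end{equation}
and the first component of $\Phi$ is its restriction to $V_\nu$. Formula~\eqref{eq.formula} describes the $\Phi$ that vanishes on $K'_\nu$. For the last statement, let $\varphi$ run through a basis of each $C(\nu)$.
\end{proof}

\section{Invariant operators from $\F_\nu$ to $\D_{\lambda\mu}$}\label{sec.inv}
Lemma~\ref{lem.split}, applied to $\lambda$, gives a decomposition of $\p$-modules
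\[
N=N^\circ\oplus N^+,\qquad N^\circ=K_\lambda^*\otimes V_\mu,\qquad N^+=(K'_\lambda)^*\otimes V_\mu.
\]
The complex $(C,\delta)$ splits accordingly. The summand $N^+$ corresponds to the operators that factor through the invariant operator $\F_\lambda\to\F_{\lambda^+}$. Such factorizations were used by Michel~\cite{Mi} to build resonant quantizations for densities.

When $\nu$, $\lambda$ and $\mu$ are regular, we let $m(\nu)$ be the multiplicity of $E_\mu$ in $E_\nu\otimes E_\lambda$. It is also the multiplicity of $E_\nu$ in $E_\lambda^*\otimes E_\mu$, and depends only on the string of $\nu$.

\begin{prop}\label{pro.coh}
Let $\nu$ be regular of position $i$. If $i\geq1$ and $\lambda$ or $\mu$ is not regular, then $H(\nu)=0$. If $\lambda$ and $\mu$ are regular, of positions $p$ and $q$, the following statements hold.
\begin{enumerate}
\item For $i\geq1$, the dimension of $H(\nu,N^\circ)$ is $m(\nu)$ if $i=q-p$, and $0$ otherwise.
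\item For $i\geq1$, the dimension of $H(\nu,N^+)$ is $m(\nu)$ if $i=q-p-1$, and $0$ otherwise.
\item For $i=0$ and $q-p=1$, we have $\dim H(\nu,N^+)\geq m(\nu)$. If moreover $V_\mu$ does not occur in $E_\nu\otimes V_\lambda$, then $\dim H(\nu)=m(\nu)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be one of the modules $K_\kappa$ or $\Delta_\kappa$, and let $h_j(Y)$ be the multiplicity of $V_\mu$ in $H_j(\g_1,E_\nu\otimes Y)$. We have
\[
\Hom_\p(\Delta_{\nu[j]},Y^*\otimes V_\mu)=\Hom_{\g_0}\bigl(H_0(\g_1,\Delta_{\nu[j]}\otimes Y),V_\mu\bigr).
\]
The tensor product of a free $\g_1$-module with any $\g_1$-module is free. So~\eqref{eq.bgg}, tensored with $Y$, is a $\g_1$-free resolution of $E_\nu\otimes Y$. As $\g_0$ acts semisimply, we obtain
\[
\dim H(\nu,N^\circ)=h_i(K_\lambda),\qquad\dim H(\nu,N^+)=h_i(K_{\lambda^+}).
\]
Since $E_\nu\otimes\Delta_\kappa$ is free, $h_j(\Delta_\kappa)=0$ for $j\geq1$. This settles the case where $\lambda$ is not regular, for then $K_\lambda=\Delta_\lambda$ and $N^+=0$.

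Let $\lambda$ be regular. The first sequence of Proposition~\ref{pro.known} gives $h_j(K_{\kappa^+})=h_{j+1}(K_\kappa)$ for $j\geq1$. Descending the string of $\lambda$, we get for $i\geq1$
\[
h_i(K_\lambda)=h_{i+p}(E_\lambda),\qquad h_i(K_{\lambda^+})=h_{i+p+1}(E_\lambda).
\]
Apply Kostant's formula to the simple summands of $E_\nu\otimes E_\lambda$. It shows that $h_j(E_\lambda)=m(\nu)$ if $\mu$ is regular of position $j$, and that $h_j(E_\lambda)=0$ otherwise. This proves all the claims with $i\geq1$.

For (3), write $H_j(Y)$ for $H_j(\g_1,E_\nu\otimes Y)$. We have an exact sequence
\[
0\to H_1(K_\lambda)\to H_0(K_{\lambda^+})\to H_0(\Delta_\lambda)\to H_0(K_\lambda)\to0,
\]
in which $h_1(K_\lambda)=m(\nu)$ and $H_0(\Delta_\lambda)\cong E_\nu\otimes V_\lambda$. Both assertions follow.
\end{proof}

For a critical weight $\nu$ of position $i$, we thus know $h(\nu)=\dim H(\nu)$. It equals $m(\nu)$ if $\lambda$ and $\mu$ are regular and $q-p-i\in\{0,1\}$, and it is zero otherwise. We set
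\[
R(\nu)=\sum_{j=i}^n(-1)^{j-i}\bigl(c(\nu[j])-h(\nu[j])\bigr),
\]
and $R(\nu)=0$ if $\nu$ is not critical.

\begin{thm}\label{thm.bil}
Let $\nu$, $\lambda$ and $\mu$ be arbitrary weights.
\begin{enumerate}
\item The space of $\g$-invariant bidifferential operators $\F_\nu\times\F_\lambda\to\F_\mu$ has dimension $c(\nu)+h(\nu^+)$.
\item The elements of $C(\nu)$ that can be quantized form a subspace of codimension $R(\nu^+)$.
\item The module $\D^k$ has a quantization if and only if $R(\nu^+)=0$ for all types $\nu$ of $N$ of order at most $k$.
\end{enumerate}
\end{thm}
\begin{proof}
For $j\geq1$, the number $c(\nu[j])-h(\nu[j])$ is the sum of the ranks of the differentials entering and leaving $C(\nu[j])$. Hence $R(\nu^+)$ is the rank of $\delta$ on $C(\nu)$, and Theorem~\ref{thm.crit} gives (2) and (3). By Lemma~\ref{lem.frob} and~\eqref{eq.hom}, the dimension in (1) is
\[
\bigl(c(\nu)-R(\nu^+)\bigr)+\bigl(R(\nu^+)+h(\nu^+)\bigr).\qedhere
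\]
\end{proof}

\begin{cor}\label{cor.dec}
The $\g$-module $\Dpol$ is the direct sum of $R(\nu)$ copies of $I_\nu$, for each critical $\nu$, and of $c(\nu)-R(\nu)-R(\nu^+)$ copies of $F_\nu$, for each weight $\nu$.
\end{cor}
\begin{proof}
For each $\nu$, choose a basis of $Z(\nu)$ that contains a basis $\delta\psi_1,\ldots,\delta\psi_{R(\nu)}$ of the coboundaries. There are $c(\nu)-R(\nu)-R(\nu^+)$ other basis elements, and each extends to a $\p$-map $F_\nu\to N$ by Lemma~\ref{lem.split}. The sequence $0\to\Delta_{\nu^-}\to I_\nu\to\Delta_\nu\to0$ splits over $\p$, because $\Delta_\nu$ is induced from $\g_0$ to $\p$. So each $\psi_j$ extends to a $\p$-map $I_\nu\to N$, whose restriction to the socle $K_\nu$ is $\delta\psi_j$.

Lemma~\ref{lem.frob} turns these maps into a $\g$-map from the stated direct sum to $\Dpol$. It is injective on the socle, hence injective. An infinitesimal character belongs to finitely many $F_\nu$, so each generalized eigenspace of the centre of $U(\g)$ has finite length on both sides. The lengths agree, since $I_\nu$ has the same composition factors as $F_\nu\oplus F_{\nu^-}$. The map is therefore bijective.
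\end{proof}

\section{Classification}\label{sec.class}
\subsection{Statement of the results}
Recall that $s$ is the multiplicity of $\mu_1$ in $\mu$ and $t$ is that of $\lambda_n$ in $\lambda$. Let $u$ be the number of entries of $\mu$ equal to $\mu_1-1$, and $v$ the number of entries of $\lambda$ equal to $\lambda_n+1$. Set
\[
a=\mu_1+|\mu|-s,\qquad b=n+1-t-\lambda_n-|\lambda|,\qquad r=s+t-n,
\]
and
\[
d=\mu_1+|\mu|-\lambda_n-|\lambda|=a+b+r-1.
\]
Note that $a=z_s(\mu)$ and $b=-z_{n+1-t}(\lambda)$. Conjugation exchanges $(s,a,u)$ with $(t,b,v)$. We say that $(\lambda,\mu)$ is \emph{resonant} if $d$ is an integer greater than $\max(1,r)$.

\begin{thm}\label{thm.nonres}
If $(\lambda,\mu)$ is not resonant, then $\D_{\lambda\mu}$ has exactly one quantization. It is given by~\eqref{eq.formula}.
\end{thm}

\begin{thm}\label{thm.res}
If $(\lambda,\mu)$ is resonant, then $\D_{\lambda\mu}$ has a quantization if and only if $r\geq1$ and one of the following conditions holds:
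\begin{itemize}
\item[(A)] $a=b=1$;
\item[(B)] $s<n$, $t=n$, $a=1$ and $2\leq b\leq\max(2,u+1)$;
\item[(C)] $s=n$, $t<n$, $b=1$ and $2\leq a\leq\max(2,v+1)$;
\item[(D)] $s=t=n$, and $a,b$ are positive integers with $|a-b|\leq1$.
\end{itemize}
In these cases, \eqref{eq.formula} defines a quantization, $\lambda$ and $\mu$ are regular, and the quantizations form an affine space of positive dimension $\dim\End_\g(E_\lambda^*\otimes E_\mu)$.
\end{thm}

The case $t=n$ was settled in~\cite{CG}, and the case $s=n$ is conjugate to it. Our proof covers them as well. The theorem of~\cite{BHMP} on existence and uniqueness is the case $q=0$ of the next corollary.

\begin{cor}\label{cor.forms}
The operators from $p$-forms to $q$-forms always have a quantization. It is unique if $q\leq p$, and depends on one parameter if $q>p$.

The algebra $\D_{\lambda\lambda}$ has a quantization if and only if $\lambda_1-\lambda_n\leq1$, and the quantization is then unique.
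\end{cor}
\begin{proof}
For forms with $q=0$ or $p=n$, we have $d\leq0$. Otherwise $a=b=1$, $r=q-p$, $d=r+1$, and $E_\lambda$ and $E_\mu$ are trivial. If $\mu=\lambda$, then $d=\lambda_1-\lambda_n$, and $r\leq0$ as soon as $d\neq0$.
\end{proof}

\subsection{Types of symbols}
We use three classical facts about a component $V_\theta$ of a tensor product $V_\alpha\otimes V_\beta$.
\begin{itemize}
\item Weyl's inequalities hold: $\theta_{i+j-1}\leq\alpha_i+\beta_j$ and $\theta_{i+j-n}\geq\alpha_i+\beta_j$, whenever the indices are in range~\cite{Fu}.
\item For any weight $\gamma$, the module $V_{\theta+\gamma}$ occurs in $V_\alpha\otimes V_{\beta+\gamma}$. This is a case of the semigroup property~\cite{Ze}.
\item If $\beta'$ is any permutation of $\beta$, the decreasing rearrangement of $\alpha+\beta'$ is such a weight $\theta$. This is the PRV theorem~\cite{Ku}.
\end{itemize}

The space $N_k$ is the sum of the $V_\kappa^*\otimes V_\mu$, where $\kappa$ is a type of $F_\lambda$ with $|\kappa|=|\lambda|+k$. The highest weight of $V_\kappa^*$ is $(-\kappa_n,\ldots,-\kappa_1)$. An entry of a type of $N$ will be called \emph{full} if it equals $\mu_1-\lambda_n$.

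\begin{lem}\label{lem.types}
Let $\kappa$ be a type of $F_\lambda$ with $|\kappa|=|\lambda|+k$, and let $\nu$ be a type of $V_\kappa^*\otimes V_\mu$.
\begin{enumerate}
\item We have $d-k-j-z_j(\nu)\in\N$, and this number is zero exactly when $\nu_j$ is full. If $\nu_j$ is full, then $j\leq\min(s,t)$.
\item The entry $\nu_j$ is full for $1\leq j\leq r-1$. If $r\geq1$ and $\kappa_{n+1-t}=\lambda_n$, then $\nu_r$ is full too.
\item Suppose that $j<n$, that $\nu_j>\nu_{j+1}$ and that $z_j(\nu)$ is a positive integer. Then $\nu'=\nu-(z_j(\nu)-1)e_n$ is a critical type of $N$, of position $j$, with $z_j(\nu')=1$. It occurs in $N^+$ if $V_\kappa^*\otimes V_\mu\subset N^+$.
\item Suppose that $\lambda_n$ occurs $t'\geq1$ times in $\kappa$, and that
\[
\max(1,s+t'-n)\leq j\leq\min(s,t').
\]
Then some type of $V_\kappa^*\otimes V_\mu$ has exactly $j$ full entries.
\end{enumerate}
\end{lem}
\begin{proof}
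(1) We have $d-k-j-z_j(\nu)=\mu_1-\lambda_n-\nu_j\in\Z$. Weyl's inequalities give $\nu_j\leq\mu_j-\lambda_n$ and $\nu_j\leq\mu_1-\lambda_{n+1-j}$.

(2) For $j\leq r$, Weyl's inequalities give $\nu_j\geq\mu_s-\kappa_{s+1-j}$. For $j<r$, we have $s+1-j\geq n+2-t$, so $\kappa_{s+1-j}=\lambda_n$ by~\eqref{eq.pieri}. For $j=r$, we have $s+1-j=n+1-t$.

(3) Let $l=z_j(\nu)-1$. By the semigroup property, $\nu'$ occurs in $V_{\kappa+le_1}^*\otimes V_\mu$. The weight $\kappa+le_1$ is a type of $F_\lambda$, and of $K'_\lambda$ if $\kappa$ is one. Moreover $z_j(\nu')=1$, and $z_{j+1}(\nu')\leq-1$ because $\nu'_j>\nu'_{j+1}$.

(4) Apply the PRV theorem, permuting the entries of $-\kappa$ so that exactly $j$ of its $t'$ largest entries lie in the first $s$ places.
\end{proof}

\begin{lem}\label{lem.res}
The module $N$ has a critical type if and only if $(\lambda,\mu)$ is resonant.
\end{lem}
\begin{proof}
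Let $(\lambda,\mu)$ be resonant and put $j=\max(1,r)$. By Lemma~\ref{lem.types}(4), some type $\nu$ of $N_0$ has exactly $j$ full entries, and $z_j(\nu)=d-j$ is a positive integer. If $j=n$, then $\nu$ is critical. Otherwise Lemma~\ref{lem.types}(3) applies.

Conversely, let $\nu$ be a critical type of order $k$ and position $i$. By Lemma~\ref{lem.types}(1), $d$ is an integer and $1\leq z_i(\nu)\leq d-k-i$. So $d>1$. Since $i=n$ or $\nu_i>\nu_{i+1}$, Lemma~\ref{lem.types}(2) gives $i\geq r-1$, and $i\geq r$ if $k=0$. Hence $k+i\geq r$ and $d>r$.
\end{proof}

We also record what happens when $t=n$ and $b$ is a positive integer. Then $\lambda$ is regular of position $0$, and
\begin{equation}\label{eq.dens}
N^\circ=\bigoplus_{k<b}N_k,\qquad N^+=\bigoplus_{k\geq b}N_k.
\end{equation}
By Pieri's rule, the types of $N_k$ are the weights $\nu=\mu-\lambda-\eta$, where $\eta\in\N^n$, $|\eta|=k$ and $\eta_j\leq\mu_j-\mu_{j+1}$ for $j<n$. They satisfy
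\begin{equation}\label{eq.z}
z_j(\nu)=z_j(\mu)+b-1-\eta_j-k.
\end{equation}
If $s=n$, then $\eta=ke_n$ and $z_n(\nu)=a+b-1-2k$. If $s<n$ and $a=1$, then
\begin{equation}\label{eq.zmu}
z_s(\mu)=1,\qquad z_{s+i}(\mu)=-i\quad(1\leq i\leq u),
\end{equation}
and $z_{s+1}(\mu)\leq-1$, with strict inequality if $u=0$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm.nonres}]
By Lemma~\ref{lem.res}, $C(\nu^+)=0$ for all $\nu$. Apply Theorem~\ref{thm.crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}: necessity]
Suppose that $(\lambda,\mu)$ is resonant and that a quantization exists. Then $\delta=0$, so $C(\nu,N')=H(\nu,N')$ for $N'=N^\circ,N^+$. Since $N$ has a critical type, Proposition~\ref{pro.coh} shows that $\lambda$ and $\mu$ are regular, and that their positions $p,q$ satisfy $\ell=q-p\geq1$. It also gives two properties:
\begin{itemize}
\item[(P1)] The critical types of $N^\circ$ have position $\ell$, and those of $N^+$ have position $\ell-1$.
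\item[(P2)] If $\nu$ is a critical type of $N$, then $m(\nu)\neq0$. Hence $\nu[\ell]$ occurs in $N^\circ$ and $\nu[\ell-1]$ occurs in $N^+$.
\end{itemize}

We have $s\leq q$ and $t\leq n-p$. Suppose that $p\leq n-2$. Then $\lambda_n$ occurs $t'=\min(t,n-p-1)$ times in $\lambda^+$, and $s+t'-n\leq\ell-1$. The space $V_{\lambda^+}^*\otimes V_\mu$ lies in $N^+$ and has order $-z_{p+1}(\lambda)$. If $\nu$ is one of its types and $\nu_j$ is full, Lemma~\ref{lem.types}(1) gives
\begin{equation}\label{eq.A}
z_j(\nu)=A+\ell-j,\qquad A=(\mu_1-\mu_q)+(z_q(\mu)-1)+(\lambda_{p+1}-\lambda_n).
\end{equation}
Each of the three terms of $A$ belongs to $\N$.

\emph{Step 1: $\min(s,t)\geq\ell$.} We may assume $\ell\geq2$, so that $p\leq n-2$. Let $j=\max(1,s+t'-n)\leq\ell-1$. By Lemma~\ref{lem.types}(4), \eqref{eq.A} and Lemma~\ref{lem.types}(3), there is a critical type $\nu$ of $N^+$, of position $j$, such that $\nu_j$ is full and $z_j(\nu)=1$. By (P1), $j=\ell-1$. By (P2), $\nu^+$ is a type of $N$. By~\eqref{eq.plus},
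\[
\nu^+_\ell=\ell-|\nu|=\nu_{\ell-1}.
\]
So $\nu^+_\ell$ is full, and Lemma~\ref{lem.types}(1) gives the claim.

\emph{Step 2: if $q<n$, then $s=q$, $t=n-p$ and $a=1$.} Here $\ell\leq n-p-1$, so $p\leq n-2$, and Step~1 gives $\ell\leq\min(s,t')$. By Lemma~\ref{lem.types}(4), some type of $V_{\lambda^+}^*\otimes V_\mu$ has exactly $\ell$ full entries. If $A\geq1$, then~\eqref{eq.A} and Lemma~\ref{lem.types}(3) produce a critical type of $N^+$ of position $\ell$, contrary to (P1). So $A=0$, which is the claim.

Since $z_j(\lambda^\vee)=-z_{n+1-j}(\lambda)$, conjugation replaces $(p,q)$ by $(n-q,n-p)$. So if $p>0$, then $s=q$, $t=n-p$ and $b=1$. If $p=0$ and $q=n$, Step~1 gives $s=t=n$. In all cases, therefore,
\[
s=q,\qquad t=n-p,\qquad r=\ell\geq1,
\]
and $a,b$ are positive integers. Moreover $a=1$ if $s<n$, and $b=1$ if $t<n$. If both $s<n$ and $t<n$, we have reached (A). Otherwise we may assume, by conjugation, that $t=n$. Then $\ell=s$.

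\emph{Step 3: the case $t=n$.} Let first $s=n$. The type of order $b$ lies in $N^+$ and has $z_n=a-b-1$. By (P1), its position is not $n$, so $a\leq b+1$. Conjugation gives $b\leq a+1$, and (D) holds.

Let now $s<n$, so that $a=1$. We must show that $b\leq\max(2,u+1)$. Suppose that $u=0$ and $b\geq3$. Take $\eta=e_s+(b-3)e_n$, so that $k=b-2$. By~\eqref{eq.z}, the corresponding type $\nu$ has $z_s(\nu)=1$ and $z_{s+1}(\nu)\leq-1$. It is thus critical of position $\ell$, and $\nu[\ell-1]=\nu-e_s$ has order $b-1$. By~\eqref{eq.dens}, this contradicts (P2).

Suppose that $u\geq1$ and $b\geq u+2$. The type $\nu=\mu-\lambda$ has $z_{s+u}(\nu)=b-1-u\geq1$. If $s+u=n$, it is critical of position $n$. If $s+u<n$, then $\nu_{s+u}>\nu_{s+u+1}$, and Lemma~\ref{lem.types}(3) gives a critical type of position $s+u$. In both cases the position exceeds $\ell$, contrary to (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}: sufficiency]
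By conjugation, we may assume that $r\geq1$ and that (A), (B) or (D) holds. Then $\mu$ is regular of position $s$, $\lambda$ is regular of position $n-t$, and $\lambda^+=\lambda+be_{n+1-t}$. We claim that the critical types of $N^+$ have position $r-1$ and those of $N^\circ$ have position $r$.

Let $\nu$ be a critical type of $N^+$, of order $k\geq b$. Its position is at least $r-1$, by Lemma~\ref{lem.types}(2). In cases (A) and (B), we have $z_r(\nu)\leq d-b-r=a-1=0$. In case (D), we have $z_r(\nu)\leq a-b-1\leq0$. So the position is $r-1$.

Let now $\nu$ be a regular type of $N^\circ$, of order $k$.
\begin{itemize}
\item In case (A), $N^\circ$ involves only weights $\kappa$ with $\kappa_{n+1-t}=\lambda_n$. So $\nu_1,\ldots,\nu_r$ are full. If $r<n$, then $z_{r+1}(\nu)\leq d-r-1=0$. Hence $\nu$ has position $0$ or $r$.
\item In case (D), $k\leq b-1$ gives $z_n(\nu)\geq a-b+1\geq0$. Hence $\nu$ has position $n=r$.
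\item In case (B), $r=s$, $k\leq b-1$ and $z_s(\nu)=b-\eta_s-k$. We have $\eta_s\leq1$, since either $u\geq1$ or $b=2$. So $z_s(\nu)\geq0$, and the position is at least $s$. Suppose that it is larger. Then $1\leq z_{s+1}(\nu)\leq b-2-k$. So $b\geq3$, whence $b\leq u+1$, and $i=b-1-k$ satisfies $2\leq i\leq u-k$. Either $i<u$ or $k=0$, and in both cases $\eta_{s+i}=0$. Now~\eqref{eq.z} and~\eqref{eq.zmu} give $z_{s+i}(\nu)=0$, contrary to regularity. Hence $\nu$ has position $r$.
\end{itemize}
The claim is proved.

To get $\delta=0$, it suffices to show that $\nu$ and $\nu^+$ never occur in the same summand $N^\circ$ or $N^+$. For critical $\nu$, this follows from the claim. Let $\nu$ have position $0$, so that $\nu^+_1>\nu_1$. If $r\geq2$, all types of $N$ have a full first entry, so $\nu$ and $\nu^+$ cannot both occur. If $r=1$, then $N^+$ has no critical type. As for $N^\circ$, all its types have a full first entry in case (A), and none has position $0$ in case (B). Case (D) does not arise, because it has $r=n\geq2$. Theorem~\ref{thm.crit} now provides a quantization.
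\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}: the dimension]
We have $\delta=0$ and $q-p=r$. By Proposition~\ref{pro.coh}, for $i\geq1$ the number $c(\nu[i])$ equals $m(\nu)$ if $i\in\{r-1,r\}$, and is zero otherwise. We show that each string contributes $m(\nu)^2$ to the sum $\sum_\nu c(\nu)c(\nu^+)$ of Theorem~\ref{thm.crit}. Since $m(\nu)$ is the multiplicity of $E_\nu$ in $E_\lambda^*\otimes E_\mu$, this will finish the proof.

If $r\geq2$, then $c(\nu[0])c(\nu[1])=0$ by Lemma~\ref{lem.types}(2), and the contribution is $m(\nu)^2$. Let $r=1$, and let $\nu$ have position $0$ with $m(\nu)\neq0$. We need $c(\nu)=m(\nu)$, and Proposition~\ref{pro.coh}(3) gives $c(\nu)\geq m(\nu)$. If $s=n$ or $t=n$, then $c(\nu)\leq1$ by Pieri's rule, and we are done.

Otherwise (A) holds and $d=2$. By Lemma~\ref{lem.types}(1), the critical type $\nu^+$ has order $0$ and $z_1(\nu^+)=1$. So $|\nu|=|\mu|-|\lambda|-1$. By Lemma~\ref{lem.types}(2), every type of $V_\lambda^*\otimes V_\mu$ has first entry $\mu_1-\lambda_n=1-|\nu|$. By Lemma~\ref{lem.split} and~\eqref{eq.plus}, every type of $E_\nu=K_\nu$ has first entry at most $-|\nu|$. Thus $V_\mu$ does not occur in $E_\nu\otimes V_\lambda$, and Proposition~\ref{pro.coh}(3) gives $c(\nu)=m(\nu)$.
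\end{proof}

\section{Quantization over an arbitrary manifold}\label{sec.man}
Over a manifold $M$ of dimension $n$, tensor fields of type $\lambda$ are the sections of a Schur functor of $T^*M$, tensored with a density bundle and possibly with the orientation bundle. Following Lecomte~\cite{Le2}, a \emph{natural and projectively equivariant quantization} assigns a right inverse $\Q_\nabla$ of the principal symbol map to every torsion-free connection $\nabla$ on every such $M$. The assignment must commute with local diffeomorphisms and depend only on the projective class of $\nabla$.

\begin{thm}\label{thm.curved}
A natural and projectively equivariant quantization of $\Sy^k$ exists if and only if $\Sy^k$ has a $\g$-equivariant quantization over $\R^n$. Consequently, $\D_{\lambda\mu}$ has such a quantization if and only if $(\lambda,\mu)$ is not resonant or belongs to the list of Theorem~\ref{thm.res}.
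\end{thm}

The proof uses projective normal coordinates, an idea that goes back to Veblen and Thomas~\cite{VT}. No uniqueness is asserted: over curved manifolds it fails already for densities~\cite{Ra}.

\begin{proof}
A natural and projectively equivariant quantization, taken at the flat connection of $\R^n$, is $\g$-equivariant; see~\cite{MR2}.

Conversely, let $\Q$ be a quantization of $\Sy^k$ over $\R^n$. Let $P\cong GL(n,\R)\ltimes\R^{n*}$ be the stabilizer of $0$ in $G=PGL(n+1,\R)$. By Lemma~\ref{lem.frob}, $S\mapsto\Q(S)_0$ is a $\p$-map from $k$-jets of symbols at $0$ to $N$. After twisting by one and the same character, both spaces are rational representations of $GL(n,\R)$. So this map commutes with all of $GL(n,\R)$, and hence with $P$.

A projective class on $M$ determines naturally a principal $P$-bundle $\mathcal G\to M$ with a Cartan connection $\omega$; see~\cite[Chapter~IV]{Ko}. Identify $\R^n$ with the subalgebra of translations in the Lie algebra of $G$. For $X\in\R^n$, let $\mathrm{Fl}^X$ be the flow of $\omega^{-1}(X)$. For $f\in\mathcal G$, let $\phi_f(X)$ be the projection of $\mathrm{Fl}^X_1(f)$ to $M$. Then $\phi_f$ is a chart around the base point of $f$. We claim that, near $0$,
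\begin{equation}\label{eq.normal}
\phi_{f\beta}=\phi_f\circ\beta\qquad(\beta\in P).
\end{equation}

Indeed, $\beta$ maps lines through $0$ to lines through $0$. So, for small $X$ and $0\leq\varepsilon\leq1$, we can write
\[
\beta\exp(\varepsilon X)=\exp(\vartheta(\varepsilon)Y)\,\beta(\varepsilon),
\]
with $Y\in\R^n$, $\beta(\varepsilon)\in P$, $\beta(0)=\beta$, $\vartheta(0)=0$ and $\vartheta(1)Y=\beta\cdot X$. Taking left logarithmic derivatives gives
\[
X=\dot\vartheta\,\mathrm{Ad}(\beta(\varepsilon)^{-1})Y+\beta(\varepsilon)^{-1}\dot\beta(\varepsilon).
\]
By the axioms of a Cartan connection, the right-hand side is the value of $\omega$ on the velocity of the curve $\varepsilon\mapsto\mathrm{Fl}^Y_{\vartheta(\varepsilon)}(f)\,\beta(\varepsilon)$. This curve starts at $f\beta$, so it equals $\mathrm{Fl}^X_\varepsilon(f\beta)$. Setting $\varepsilon=1$ and projecting to $M$ gives~\eqref{eq.normal}.

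For a symbol $S$, a tensor field $T$ and a point $f$ over $y\in M$, define
\[
\bigl(\Q_\nabla(S)T\bigr)(y)=(\phi_f)_*\Bigl(\bigl(\Q(\phi_f^*S)\,\phi_f^*T\bigr)(0)\Bigr).
\]
By~\eqref{eq.normal} and the $P$-equivariance above, the result does not depend on $f$. Using a local section of $\mathcal G$, we see that $\Q_\nabla(S)$ is a smooth differential operator of order at most $k$, with principal symbol $S$. The construction involves only $(\mathcal G,\omega)$, so it is natural and projectively equivariant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHMP} F.~Boniver, S.~Hansoul, P.~Mathonet and N.~Poncin, \emph{Equivariant symbol calculus for differential operators acting on forms}, Lett. Math. Phys. 62 (2002), 219--232; arXiv:math/0206213.
\bibitem{Bo} M.~Bordemann, \emph{Sur l'existence d'une prescription d'ordre naturelle projectivement invariante}, arXiv:math/0208171.
\bibitem{CS} A.~\v Cap and J.~\v Silhan, \emph{Equivariant quantizations for AHS-structures}, Adv. Math. 224 (2010), 1717--1734; arXiv:0904.3278.
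\bibitem{CG} C.~H.~Conley and D.~Grantcharov, \emph{Quantization and injective submodules of differential operator modules}, Adv. Math. 316 (2017), 216--254; arXiv:1412.8071.
\bibitem{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.
\bibitem{Ha} S.~Hansoul, \emph{Existence of natural and projectively equivariant quantizations}, Adv. Math. 214 (2007), 832--864; arXiv:math/0601518.
\bibitem{Ko} S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.
\bibitem{Kr} J.~Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, thesis, University of Adelaide, 2008; arXiv:0904.3311.
\bibitem{Ku} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.
\bibitem{Le} P.~B.~A.~Lecomte, \emph{On the cohomology of $sl(m+1,\R)$ acting on differential operators and $sl(m+1,\R)$-equivariant symbol}, Indag. Math. 11 (2000), 95--114.
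\bibitem{Le2} P.~B.~A.~Lecomte, \emph{Towards projectively equivariant quantization}, Progr. Theoret. Phys. Suppl. 144 (2001), 125--132.
\bibitem{LO} P.~B.~A.~Lecomte and V.~Yu.~Ovsienko, \emph{Projectively equivariant symbol calculus}, Lett. Math. Phys. 49 (1999), 173--196.
\bibitem{Lep} J.~Lepowsky, \emph{A generalization of the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977), 496--511.
\bibitem{MR1} P.~Mathonet and F.~Radoux, \emph{Natural and projectively equivariant quantizations by means of Cartan connections}, Lett. Math. Phys. 72 (2005), 183--196; arXiv:math/0606554.
\bibitem{MR2} P.~Mathonet and F.~Radoux, \emph{Cartan connections and natural and projectively equivariant quantizations}, J. London Math. Soc. 76 (2007), 87--104; arXiv:math/0606556.
\bibitem{Mi} J.-P.~Michel, \emph{Conformally equivariant quantization -- a complete classification}, SIGMA 8 (2012), 022; arXiv:1102.4065.
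\bibitem{Ra} F.~Radoux, \emph{Non-uniqueness of the natural and projectively equivariant quantization}, arXiv:math/0606549.
\bibitem{RC} A.~Rocha-Caridi, \emph{Splitting criteria for $\g$-modules induced from a parabolic and the Bernstein--Gelfand--Gelfand resolution of a finite-dimensional, irreducible $\g$-module}, Trans. Amer. Math. Soc. 262 (1980), 335--366.
\bibitem{VT} O.~Veblen and J.~M.~Thomas, \emph{Projective normal coordinates for the geometry of paths}, Proc. Nat. Acad. Sci. USA 11 (1925), 204--207.
\bibitem{Ze} A.~Zelevinsky, \emph{Littlewood--Richardson semigroups}, in: New perspectives in algebraic combinatorics, MSRI Publ. 38, Cambridge Univ. Press, 1999, 337--345.
\end{thebibliography}
\end{document}
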